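\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Class groups with large exponent]{On imaginary quadratic number fields whose class group has large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic number field with discriminant $\mathsf{d}_K$ and let $\mathsf{e}(K)$ be the exponent of its class group. One expects that $\mathsf{e}(K)=|\mathsf{d}_K|^{1/2+o(1)}$ for most $K$. However, the known lower bounds are small powers of $\log|\mathsf{d}_K|$, even if one is free to choose the field. We prove that for each $\varepsilon>0$ there are infinitely many $K$ with $\mathsf{e}(K)>(\log|\mathsf{d}_K|)^{7/2-\varepsilon}$. The proof is unconditional. It combines a family of quadratic orders in which three ideals satisfy two explicit relations with an auxiliary polynomial that rules out a third relation of moderate size.
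\end{abstract}

\maketitle

\section{Introduction and terminology}\label{1}

Let $K\subseteq\mathbb{C}$ be an imaginary quadratic number field with ring of integers $\mathcal{O}_K$ and discriminant $\mathsf{d}_K$. The {\it exponent} $\mathsf{e}(K)$ of the class group of $K$ is the least positive integer $m$ such that the $m$th power of every ideal of $\mathcal{O}_K$ is principal. Equivalently, it is the largest order of an ideal class. By Siegel's theorem, the class number is $|\mathsf{d}_K|^{1/2+o(1)}$, and the heuristics of Cohen and Lenstra \cite{Co-Le84} suggest that $\mathsf{e}(K)$ is of the same size for most $K$.

\smallskip
The proven lower bounds are far smaller. Boyd and Kisilevsky \cite{Bo-Ki72} and Weinberger \cite{We73} derived $\mathsf{e}(K)\gg\log|\mathsf{d}_K|/\log\log|\mathsf{d}_K|$ from the generalized Riemann hypothesis. (A proof of this hypothesis has recently been announced, see \cite{Li26}. We do not use it.) Pappalardi \cite{Pa95} obtained a bound of this order for almost all $K$ without any hypothesis. The classical constructions of Nagell \cite{Na22} and of Ankeny and Chowla \cite{An-Ch55} rest on one explicit relation in the class group, and they give classes whose order is about $\log|\mathsf{d}_K|$. Yamamoto \cite{Ya70} found families with two independent relations. Related constructions give torsion points on hyperelliptic Jacobians whose order is quadratic in the genus \cite{Le92}, and torsion points can be specialized to ideal classes \cite{Gi-Le12}.

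\smallskip
For real quadratic fields, the corresponding problem concerns the regulator. Here Yamamoto \cite{Ya71} used two relations between ideals of small norm to produce infinitely many fields whose regulator is at least a constant times the cube of the logarithm of the discriminant. Lower bounds for almost all discriminants were obtained by the determinant method, by Reuss \cite{Re12} and recently by Diao \cite{Di26}. Diao proved that the fundamental solution of Pell's equation almost always exceeds every fixed power of the discriminant. He also saved essentially half a power of the logarithm in the upper bound for the average class number.

\smallskip
In this paper, we ask how large $\mathsf{e}(K)$ can be shown to be for infinitely many imaginary quadratic fields. We prove (Theorem~\ref{theorem 5.1}) that for each $\varepsilon>0$, the inequality
\[
\mathsf{e}(K)>(\log|\mathsf{d}_K|)^{7/2-\varepsilon}
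\]
holds infinitely often. We are not aware of an earlier bound for $\mathsf{e}(K)$ with a power of the logarithm larger than $3$. Our result falls well short of the expected order of magnitude. In particular, we do not decide whether $7/2$ can be replaced by an arbitrarily large number.

\smallskip
We proceed in four steps. Our fields depend on a squarefree parameter $\mu$ with many small prime factors. We first show that few such parameters are abscissas of integral points on a given curve (Lemmas~\ref{lemma 2.2} and~\ref{lemma 2.3}). Next we construct the fields, together with three ideals and two relations between them (Lemmas~\ref{lemma 3.1}--\ref{lemma 3.3}). If a third relation of moderate size holds, then its generator yields an integral point on a curve that does not depend on $\mu$ (Proposition~\ref{proposition 4.1}), and hence this happens rarely (Proposition~\ref{proposition 4.2}). Finally, we deduce the lower bound and a consequence for factorizations in $\mathcal{O}_K$ (Corollary~\ref{corollary 5.2}).

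\smallskip
Several of the ingredients are known. Our discriminants are values of the form $x^2+y^2+z^2-2xy-2yz-2zx$, which was used by Craig \cite{Cr73} to construct class groups of large rank, and we exploit the two relations in the spirit of \cite{Ya71}. Lemma~\ref{lemma 2.2} is a weak form of an estimate of Walkowiak \cite{Wa05}. We include its proof by the determinant method of Bombieri and Pila \cite{Bo-Pi89} and Heath-Brown \cite{HB02}. The auxiliary polynomial is obtained from the box principle and is used as in Runge's method. The gain comes from a large common divisor of several numbers of the form $\xi-1$, as in the work of Bugeaud, Corvaja and Zannier \cite{Bu-Co-Za03}.

\bigskip
We now fix our notation. The symbols $\mathbb{P}$ and $\mathbb{N}$ stand for the sets of primes and of positive integers. For $i,j\in\mathbb{Z}$ we write $[i,j]=\{n\in\mathbb{Z}:i\leq n\leq j\}$. For $p\in\mathbb{P}$ let $\mathbb{C}_p$ be the completed algebraic closure of $\mathbb{Q}_p$, with $|p|_p=1/p$, and let $\mathbb{C}_{\infty}=\mathbb{C}$. We write $\mathsf{h}$ for the absolute logarithmic Weil height and put $\log^+=\max\{\log,0\}$. For a polynomial $F$ with integer coefficients, $\|F\|$ is the sum of the absolute values of its coefficients, and if $F\not=0$, then the {\it size} of $F$ is $\max\{2,\deg F,\log\|F\|\}$. If $G$ divides $F\not=0$ in $\mathbb{Z}[X,Y]$, then $\|G\|\leq 4^{\deg F}\|F\|$ by the standard inequalities for the Mahler measure (see \cite[Section 1.6]{Bo-Gu06}). Hence the size of $G$ is at most three times the size of $F$.

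\smallskip
Let $0<\sigma<1/100$ and let $L$ be a large real number. We set
\[
u=\lfloor L^{\sigma}\rfloor,\qquad U=u^{10},\qquad B=(2U)^u,\qquad\mathcal{P}=\{p\in\mathbb{P}:U<p\leq 2U\}.
\]
Let $\mathcal{M}\subseteq [1,B]$ be the set of products of $u$ distinct elements of $\mathcal{P}$. The {\it density} of a set $\mathcal{E}\subseteq\mathbb{Z}$ is $|\mathcal{E}\cap\mathcal{M}|/|\mathcal{M}|$. Chebyshev's estimates give $|\mathcal{P}|\asymp U/\log U$, and thus
\begin{equation}\label{1.1}
|\mathcal{M}|\geq (|\mathcal{P}|/u)^u\geq u^{17u/2}.
\end{equation}
Since $\log B\asymp u\log L$, we have $u\leq\log B\leq L$, and every fixed power of $L$ is $B^{o(1)}$.

\medskip
\textit{From now on, $L$ is sufficiently large in terms of $\sigma$ and of every constant named $A$. Implied constants may depend on $\sigma$ and $A$, unless they are said to be absolute.}

\section{Sets of parameters with small density}\label{2}

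This section contains the counting results that we need later on. They do not involve quadratic fields. We begin with some crude upper bounds for the distribution of $\mathcal{M}$.

\begin{lemma}\label{lemma 2.1}
Let $A\in\mathbb{N}$.
\begin{enumerate}
\item Every set with at most $B^{3/4}$ elements has density at most $L^{-A}$.
\item Let $q\in\mathbb{N}$ have at most $A$ distinct prime divisors and let $h\in\mathbb{Z}$. The set of all $\mu\in\mathcal{M}$ with $\mu/\gcd(\mu,q)\equiv h\bmod q$ has density at most $(\log L)^{O(1)}(q^{-1}+L^{-A})$.
\item Let $\theta\in\mathbb{C}^{\times}$. The set of all $\mu\in\mathcal{M}$ with $|1-\mu/\theta|<L^{-A}$ has density at most $(\log L)^{O(1)}L^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{1.1}, we have $B^{3/4}/|\mathcal{M}|\leq (2/u)^u\leq L^{-A}$.

\smallskip
(2) Set $j=\lceil A/\sigma\rceil$, so that $U^j\geq L^A$. Choose $\mu\in\mathcal{M}$ uniformly at random. Then choose uniformly a set of $j$ prime divisors of $\mu$ that do not divide $q$. Let $n$ be their product and let $\mu_0=\mu/n$. The number of possible choices in the second step depends only on $\gcd(\mu,q)=\gcd(\mu_0,q)$. Therefore, given $\mu_0$, the number $n$ is uniformly distributed over the products of $j$ distinct primes in $\mathcal{P}$ that do not divide $q\mu_0$. There are $\gg (U/\log U)^j$ such products, and they are at most $(2U)^j$. Since $\mu_0/\gcd(\mu_0,q)$ is coprime to $q$, the congruence confines $n$ to one residue class modulo $q$. This leaves at most $(2U)^j/q+1$ values of $n$, and the assertion follows.

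\smallskip
(3) We use the same procedure with $q=1$. Given $\mu_0$, the condition reads $|n-\theta/\mu_0|<L^{-A}|\theta/\mu_0|$. If it holds for some $n\leq (2U)^j$, then $|\theta/\mu_0|\leq 2(2U)^j$. Hence it holds for at most $4(2U)^jL^{-A}+1$ values of $n$.
\end{proof}

\begin{lemma}\label{lemma 2.2}
Let $A\in\mathbb{N}$ and let $F\in\mathbb{Z}[X,Y]$ be irreducible over $\mathbb{Q}$, of size at most $L^A$ and with $\deg_YF\geq 2$. Then there are at most $B^{3/5}$ integers $n\in [1,B]$ for which $F(n,Y)$ has a root in $\mathbb{Z}$.
\end{lemma}

\begin{proof}
Set $S=L^A$ and let $\mathcal{Z}$ be the set of all $(n,t)\in [1,B]\times\mathbb{Z}$ with $F(n,t)=0$. Since $F$ is irreducible, no $F(n,Y)$ is the zero polynomial. Thus $|t|\leq\|F\|B^S\leq\exp(k)$ for all $(n,t)\in\mathcal{Z}$, where $k=\lceil 2SL\rceil$.

Let $F_Y$ be the partial derivative with respect to $Y$. By B\'ezout's theorem, $F_Y$ vanishes at no more than $S^2$ points of $\mathcal{Z}$. At every other point of $\mathcal{Z}$, its value has at most $L^{O(1)}$ prime divisors. We can therefore choose a set $\mathcal{Q}$ of $L^{O(1)}$ primes between $B^{11/20}$ and $2B^{11/20}$ such that none of these values is divisible by all primes in $\mathcal{Q}$.

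\smallskip
Let $p\in\mathcal{Q}$. There are at most $Sp$ pairs of residues modulo $p$ at which $F$ vanishes and $F_Y$ does not. Let $\mathcal{Z}^{\prime}$ be the set of points of $\mathcal{Z}$ that reduce to one given pair of this kind, and let $(n_1,t_1)\in\mathcal{Z}^{\prime}$. By Hensel's lemma, there is some $\varphi\in\mathbb{Z}_p[[X]]$ with $t=\varphi(n-n_1)$ for all $(n,t)\in\mathcal{Z}^{\prime}$. Consider the matrix with rows
\[
(1,n,\ldots,n^{k-1},t,tn,\ldots,tn^{k-1}),\qquad (n,t)\in\mathcal{Z}^{\prime}.
\]
Each column consists of the values of a power series over $\mathbb{Z}_p$ at the numbers $n-n_1\in p\mathbb{Z}$. By multilinearity, every minor of order $2k$ is divisible by $p^{0+1+\cdots+(2k-1)}$, which is at least $B^{21k^2/20}$. On the other hand, its absolute value is at most $(2k)!B^{k(k-1)}\exp(k^2)\leq (30B)^{k^2}$. So all these minors vanish.

Consequently, some nonzero polynomial of degree at most $k$, and of degree at most $1$ in $Y$, vanishes on $\mathcal{Z}^{\prime}$. It is coprime to $F$, and hence $|\mathcal{Z}^{\prime}|\leq kS$. Altogether, $|\mathcal{Z}|\leq L^{O(1)}B^{11/20}\leq B^{3/5}$.
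\end{proof}

\begin{lemma}\label{lemma 2.3}
Let $A\in\mathbb{N}$, let $F\in\mathbb{Z}[X]\setminus\{0\}$ have degree at most $L^A$ and a nonzero complex root, and let $Z$ be a nonzero integer with $\log|Z|\leq L^A$. Then $\mathcal{E}=\{\mu\in\mathcal{M}:F(\mu)\mid Z\}$ has density at most $L^{-A}$.
\end{lemma}

\begin{proof}
By Gauss's lemma, we can replace $F$ by a primitive irreducible factor with a nonzero root $\theta_0$. Set $n=\deg F$. For $p\in\mathbb{P}\cup\{\infty\}$ let $\Theta_p$ be the set of roots of $F$ in $\mathbb{C}_p$, and for $\mu\in\mathcal{E}$ set
\[
\lambda_p(\mu)=\frac{1}{n}\sum_{\theta\in\Theta_p}\log^+\frac{1}{|1-\mu/\theta|_p}.
\]
Since a nonzero algebraic number and its inverse have the same height, we obtain
\begin{equation}\label{2.1}
\sum_{p\in\mathbb{P}\cup\{\infty\}}\lambda_p(\mu)=\mathsf{h}(1-\mu/\theta_0)\geq\mathsf{h}(\mu/\theta_0)-\log 2.
\end{equation}

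Let $p\in\mathbb{P}$. If $\lambda_p(\mu)>0$, then $|\theta|_p=|\mu|_p\leq 1$ and $|\mu-\theta|_p<1$ for some $\theta\in\Theta_p$. As $F$ is primitive, $|F(\mu)|_p=\prod_{\theta\in\Theta_p}|\mu-\theta|_p/\max\{1,|\theta|_p\}<1$. Thus $\lambda_p(\mu)=0$ unless $p\mid Z$.

For $\theta\in\Theta_p$ and $i\in\mathbb{N}$, set $\mathcal{F}(p^i,\theta)=\{\mu\in\mathcal{M}:|1-\mu/\theta|_p<p^{1-i}\}$. Then $\log^+|1-\mu/\theta|_p^{-1}$ is at most $\log p$ times the number of $i$ with $\mu\in\mathcal{F}(p^i,\theta)$. Any two elements $\mu,\mu^{\prime}$ of $\mathcal{F}(p^i,\theta)$ satisfy $|1-\mu/\mu^{\prime}|_p\leq p^{-i}$. It follows that for prime powers $q_1,\ldots,q_s$ with least common multiple $q$, both $\gcd(\mu,q)$ and the class of $\mu/\gcd(\mu,q)$ modulo $q$ are constant on $\bigcap_{j=1}^s\mathcal{F}(q_j,\theta_j)$. So Lemma~\ref{lemma 2.1}(2) applies to these intersections.

\smallskip
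Set $\Lambda=L^{4A}$. We remove from $\mathcal{E}$ all $\mu$ with one of the following properties.
\begin{enumerate}
\item[(a)] $\mathsf{h}(\mu/\theta_0)<u$.
\item[(b)] $|1-\mu/\theta|<\Lambda^{-1}$ for some $\theta\in\Theta_{\infty}$.
\item[(c)] $\mu\in\mathcal{F}(q,\theta)$ for some prime $p\mid Z$ and some $\theta\in\Theta_p$, where $q$ is the least power of $p$ that exceeds $\Lambda$.
\end{enumerate}
If $\mu$ and $\mu^{\prime}$ satisfy (a), then $\mathsf{h}(\mu^{\prime}/\mu)<2u$. Hence at most $\exp(4u)\leq B^{3/4}$ numbers satisfy (a). There are at most $2L^{2A}$ pairs $(p,\theta)$ in (c). By Lemma~\ref{lemma 2.1}, the removed set has density at most $(\log L)^{O(1)}L^{-2A}$.

\smallskip
By \eqref{2.1}, each remaining $\mu$ satisfies $w(\mu)\geq u-\log(2\Lambda)\geq u/2$, where
\[
w(\mu)=\sum_{p^i\leq\Lambda}\frac{\log p}{n}\,|\{\theta\in\Theta_p:\mu\in\mathcal{F}(p^i,\theta)\}|.
\]
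Set $s=\lceil 2A/\sigma\rceil$. We expand $w(\mu)^s$ and apply Lemma~\ref{lemma 2.1}(2) with $4As$ in place of $A$. The mean of $w(\mu)^s$ over $\mathcal{M}$ is at most
\[
(\log L)^{O(1)}\sum_{q_1,\ldots,q_s}\frac{1}{{\rm lcm}(q_1,\ldots,q_s)}\leq (\log L)^{O(1)}\sum_{q\leq\Lambda^s}\frac{(\log_2q)^s}{q}\leq (\log L)^{O(1)},
\]
where the $q_j$ run over the prime powers up to $\Lambda$. So the remaining set has density at most $(\log L)^{O(1)}(2/u)^s\leq (\log L)^{O(1)}L^{-2A}$.
\end{proof}

\section{A family of fields with two relations}\label{3}

Our aim in this section is to attach an imaginary quadratic field to each $\mu\in\mathcal{M}$. The construction starts with three powers of comparable size. We make two of them congruent modulo every $p\in\mathcal{P}$, which will force the prime divisors of $\mu$ to ramify.

\begin{lemma}\label{lemma 3.1}
There are pairwise coprime odd integers $P,Q,R\geq 3$ and pairwise coprime $a,b,c\in\mathbb{N}$ such that $x=P^a$, $y=Q^b$ and $z=R^c$ have the following properties.
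\begin{enumerate}
\item[(a)] $y<x\leq\exp(2L)$ and $(\sqrt{x}-\sqrt{y})^2<z\leq x/B$.
\item[(b)] $L^3/(u^{24}\log L)\ll abc\leq L^3$.
\item[(c)] $P\equiv Q\equiv 1\bmod p$ for each $p\in\mathcal{P}$, $R\in\mathbb{P}\setminus\mathcal{P}$ and $R\nmid x-y$.
\item[(d)] $\sum_{p\in\mathbb{P},p\mid PQ}1/p\ll (\log L)/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $W=2\prod_{p\in\mathcal{P}}p$, let $n$ be the power of $2$ with $u\leq n<2u$ and set $P=W^n+1$. Then $\log P\asymp u^{11}$. Choose primes $a$ and $b$ with
\[
L\leq a\log P\leq 2L\qquad\textnormal{and}\qquad L/u^{13}\leq b\leq 2L/u^{13}.
\]
Note that $5\leq b<a\leq L/2$.

Let $v$ be the largest positive integer such that $Q=(PWv)^n+1$ satisfies $Q^b\leq x$. Since $(\log x)/b\asymp u^{13}$ and $n\log(PW)\ll u^{12}$, this integer exists and $\log v\gg u^{12}$. The numbers $P$ and $Q$ are coprime, and hence $y<x$. By the maximality of $v$, we have $x/y\leq (1+1/v)^{nb}\leq\exp(L/v)$. Therefore, $x-y\leq x\exp(-u^{11})$ and $(\sqrt{x}-\sqrt{y})^2\leq x\exp(-2u^{11})$.

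Let $R$ be the least prime that does not divide $WPQ(x-y)$. Then $R\ll L$. Among the three largest integers $c$ with $R^c\leq x/B$ we choose one that is coprime to $ab$. Then $z>x/(BR^3)>x\exp(-2u^{11})$ and $L/\log L\ll c\leq 2L$. This proves (a), (b) and (c).

Since $n$ is a power of $2$, each prime divisor of $PQ$ is congruent to $1$ modulo $2n$. There are at most $6L$ of these primes, which gives (d).
\end{proof}

We fix such numbers and define $T,D\in\mathbb{Z}[X]$ by $T=zX-x-y$ and
\begin{equation}\label{3.1}
D=T^2-4xy=z^2X^2-2z(x+y)X+(x-y)^2.
\end{equation}
The polynomial $D$ is primitive and has the two distinct roots $(\sqrt{x}\pm\sqrt{y})^2/z$. Let $\mathcal{R}=\mathbb{Z}[X]\oplus\mathbb{Z}[X]\nu$ be the integral domain defined by $\nu^2-T\nu+xy=0$. It has an involution over $\mathbb{Z}[X]$ with $\overline{\nu}=T-\nu$, and
\begin{equation}\label{3.2}
\nu\overline{\nu}=xy,\quad (\nu+x)(\overline{\nu}+x)=xzX,\quad (\nu+x)(\nu+y)=zX\nu,\quad (\nu-\overline{\nu})^2=D.
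\end{equation}
In particular, the quotient field of $\mathcal{R}$ is the rational function field $\mathbb{Q}(\nu)$, and $\nu$, $\nu+x$ and $\nu+y$ are units of $\mathcal{R}^{\prime}=\mathbb{Q}[X,X^{-1}][\nu]$. We set
\[
\eta_1=\frac{\nu}{\overline{\nu}}\qquad\textnormal{and}\qquad\eta_2=\frac{\nu+x}{\overline{\nu}+x}.
\]

Let $\mu\in\mathcal{M}$. Lemma~\ref{lemma 3.1}(a) shows that $\mu$ lies between the roots of $D$. Hence $K_{\mu}=\mathbb{Q}(\sqrt{D(\mu)})$ is imaginary quadratic. For $g\in\mathcal{R}^{\prime}$, let $g(\mu)\in K_{\mu}$ be the image of $g$ under $X\mapsto\mu$ and $\nu\mapsto (T(\mu)+\sqrt{D(\mu)})/2$. This map sends $\mathcal{R}$ into $\mathcal{O}_{K_{\mu}}$ and turns the involution into complex conjugation.

We have $D(\mu)=f^2\mathsf{d}_{K_{\mu}}$ for some $f\in\mathbb{N}$, and thus
\begin{equation}\label{3.3}
|\mathsf{d}_{K_{\mu}}|\leq 4xy\leq\exp(5L).
\end{equation}
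By \eqref{3.1} and Lemma~\ref{lemma 3.1}(c), each prime divisor of $\mu$ divides $D(\mu)$ exactly once. Consequently,
\[
\mathsf{d}_{K_{\mu}}=-\mu d_{\mu}\qquad\textnormal{with }d_{\mu}\in\mathbb{N}\textnormal{ and }\gcd(\mu,d_{\mu})=1.
\]
We call $\mu$ {\it admissible} if $\gcd(T(\mu),PQ)=1$ and $d_{\mu}\geq B^{1/10}$.

\begin{lemma}\label{lemma 3.2}
The set of admissible $\mu\in\mathcal{M}$ has density $1-o(1)$.
\end{lemma}

\begin{proof}
Let $p$ be a prime divisor of $PQ$. Then $p\not\in\mathcal{P}$ and $p\nmid z$, so the condition $p\mid T(\mu)$ confines $\mu$ to one residue class modulo $p$. By Lemma~\ref{lemma 2.1}(2) with $A=2$ and Lemma~\ref{lemma 3.1}(d), the first condition fails on a set of density at most $(\log L)^{O(1)}/u$.

If $d_{\mu}=d<B^{1/10}$, then $-d\mu D(\mu)$ is a square. The polynomial $Y^2+dXD$ is irreducible, since $XD$ has odd degree. Applying Lemma~\ref{lemma 2.2} for each $d$, we see that the second condition fails for at most $B^{7/10}$ values of $\mu$. Now use Lemma~\ref{lemma 2.1}(1).
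\end{proof}

\begin{lemma}\label{lemma 3.3}
Let $\mu$ be admissible, let $K=K_{\mu}$ and consider the ideals $\mathfrak{p}=(P,\nu(\mu))$, $\mathfrak{q}=(Q,\nu(\mu))$ and $\mathfrak{r}=(R,\nu(\mu)+x)$ of $\mathcal{O}_K$. For $(i,j,e)\in\mathbb{Z}^3$ set
\[
\langle i,j,e\rangle=(\mathfrak{p}/\overline{\mathfrak{p}})^i(\mathfrak{q}/\overline{\mathfrak{q}})^j(\mathfrak{r}/\overline{\mathfrak{r}})^e.
\]
\begin{enumerate}
\item We have $\mathfrak{p}\overline{\mathfrak{p}}=(P)$, $\mathfrak{q}\overline{\mathfrak{q}}=(Q)$ and $\mathfrak{r}\overline{\mathfrak{r}}=(R)$. The six ideals are pairwise coprime, $\gcd(PQR,D(\mu))=1$, and $\langle i,j,e\rangle$ determines $(i,j,e)$.
\item The number $\nu(\mu)+x$ lies in $\mathfrak{r}^c$, and its conjugate is coprime to $\mathfrak{r}$.
\item $(\eta_1(\mu))=\langle a,b,0\rangle$ and $(\eta_2(\mu))=\langle a,0,c\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
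Write $\nu$ for $\nu(\mu)$ and let $\mathfrak{l}$ be a nonzero prime ideal of $\mathcal{O}_K$. The number $\nu$ has norm $xy$, and its trace $T(\mu)$ is coprime to $PQ$. So if $\mathfrak{l}\mid PQ$, then exactly one of $\nu$ and $\overline{\nu}$ lies in $\mathfrak{l}$, and it has the same valuation at $\mathfrak{l}$ as $xy$.

The number $\nu+x$ has norm $xz\mu$, and its trace $T(\mu)+2x=z\mu+x-y$ is coprime to $PR$. So if $\mathfrak{l}\mid PR$, then exactly one of $\nu+x$ and $\overline{\nu}+x$ lies in $\mathfrak{l}$, and it has the same valuation at $\mathfrak{l}$ as $xz$. In both cases $\nu-\overline{\nu}\not\in\mathfrak{l}$.

This proves (1) and (2). It also shows that $(\nu)=\mathfrak{p}^a\mathfrak{q}^b$ and $(\nu+x)=\mathfrak{p}^a\mathfrak{r}^c\mathfrak{m}$ for an ideal $\mathfrak{m}$ of norm $\mu$. All prime divisors of $\mu$ are ramified. Hence $\overline{\mathfrak{m}}=\mathfrak{m}$, and (3) follows.
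\end{proof}

Let $\psi:\mathbb{Z}^3\rightarrow\mathbb{Z}$ be given by $\psi(i,j,e)=bci-acj-abe$. Since $a$, $b$ and $c$ are pairwise coprime, $\psi$ is surjective and its kernel is generated by $(a,b,0)$ and $(a,0,c)$. In a solution of $\psi(i,j,e)=n$, we can therefore choose $i$ in any given complete residue system modulo $a$ and $j$ in any given complete residue system modulo $b$. We fix $t=(t_1,t_2,t_3)$ with
\[
\psi(t)=1,\qquad t_1\in [a,2a-1],\qquad t_2\in [0,b-1].
\]
Then $t_3\in [0,2c]$. For admissible $\mu$, we set $\mathfrak{a}_{\mu}=\mathfrak{p}^{t_1}\mathfrak{q}^{t_2}\mathfrak{r}^{t_3}$. The norm $P^{t_1}Q^{t_2}R^{t_3}$ of this ideal does not depend on $\mu$.

\section{Excluding a third relation}\label{4}

We now show that the class of $\mathfrak{a}_{\mu}$ has large order for most $\mu$. We have no good upper bound for the square part of $D(\mu)$. For this reason, we work with an additional parameter $w$ that will be adapted to the size of $d_{\mu}$.

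\smallskip
Set $N=\lfloor L/\log B\rfloor$ and let $\Omega$ be the set of all $(m,w)\in\mathbb{N}^2$ with
\begin{equation}\label{4.1}
w\leq uN\qquad\textnormal{and}\qquad uw^2m\leq abc\sqrt{N}.
\end{equation}
Each $(m,w)\in\Omega$ satisfies $w\leq L$ and $uw^2m\leq L^4$. In particular, $|\Omega|\leq L^5$.

\smallskip
For $g=g^{\prime}+g^{\prime\prime}\nu\in\mathcal{R}$ with $g^{\prime},g^{\prime\prime}\in\mathbb{Z}[X]$, we put
\[
\deg g=\max\{\deg g^{\prime},1+\deg g^{\prime\prime}\}\qquad\textnormal{and}\qquad\|g\|=\|g^{\prime}\|+4x\|g^{\prime\prime}\|.
\]
Since $\nu^2=T\nu-xy$ and $\|T\|\leq 3x$, we have $\deg(gh)\leq\deg g+\deg h$ and $\|gh\|\leq\|g\|\|h\|$ for all $g,h\in\mathcal{R}$. Moreover, $|g(\mu)|\leq\|g\|B^{\deg g}$ for each $\mu\in\mathcal{M}$.

\begin{proposition}\label{proposition 4.1}
There are absolute constants $C_0,A_0\geq 1$ such that for each $(m,w)\in\Omega$, there is a nonzero $\Psi\in\mathbb{Z}[X,Y]$ of size at most $L^{A_0}$ with the following property. If $\mu$ is admissible, $d_{\mu}^w>\exp(C_0L)$ and $\mathfrak{a}_{\mu}^m=(\alpha)$, then $\Psi(\mu,\alpha^2+\overline{\alpha}^2)=0$.
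\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. Set $r=uw^2$ and $k=\lceil 6\sqrt{N}\rceil$. For each $s\in [0,r]$, choose $i_s\in [1-a,0]$, $j_s\in [0,b-1]$ and $e_s\in\mathbb{Z}$ with $\psi(i_s,j_s,-e_s)=sm$. By \eqref{4.1},
\[
0\leq e_s\leq\frac{sm}{ab}+2c\leq 3c\sqrt{N}.
\]
Hence $2e_s\leq ck$ and $R^{2e_s}\leq z^k\leq\exp(2kL)$. There are $n_s,n_s^{\prime}\in\mathbb{Z}$ with
\begin{equation}\label{4.2}
(i_s,j_s,-e_s)=smt+n_s(a,b,0)+n_s^{\prime}(a,0,c).
\end{equation}
A look at the last two coordinates shows that $|n_s|,|n_s^{\prime}|\leq L^5$.

By \eqref{3.2}, we have $\eta_1-1=(\nu-\overline{\nu})\nu/(xy)$ and $\eta_2-1=(\nu-\overline{\nu})(\nu+x)/(xzX)$. Therefore,
\[
E_s=(x^2yzX)^{2w}\left(\sum_{h=0}^{2w-1}\binom{n_s}{h}(\eta_1-1)^h\right)\left(\sum_{h=0}^{2w-1}\binom{n_s^{\prime}}{h}(\eta_2-1)^h\right)
\]
lies in $\mathcal{R}$ and satisfies $\deg E_s\leq 8w$ and $\|E_s\|\leq\exp(O(wL))$.

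\medskip
CLAIM: There are a positive integer $M\leq\exp(O(L))$ and elements $g_0,\ldots,g_r\in\mathcal{R}$, not all zero, with $\deg g_s\leq N$ and $\|g_s\|\leq 5xNMR^{e_s}$ such that the following conditions hold.
\begin{enumerate}
\item[(a)] For each $s\in [0,r]$, the coefficient of $\nu$ in $g_s(\overline{\nu}+x)^k$ lies in $R^{2e_s}\mathbb{Z}[X]$.
\item[(b)] For each $i\in [0,2w-1]$, the element $F_i=\sum_{s=0}^r\binom{s}{i}z^kR^{-e_s}E_sg_s$ lies in $D^w\mathcal{R}$.
\end{enumerate}

\medskip
For the proof of the claim, let $M\in\mathbb{N}$. Consider all tuples with $g_s=g_s^{\prime}+g_s^{\prime\prime}\nu$, where $g_s^{\prime}$ and $g_s^{\prime\prime}$ have degree less than $N$ and coefficients in $[0,MR^{e_s}-1]$. The number of these tuples is
\begin{equation}\label{4.3}
M^{2N(r+1)}\prod_{s=0}^rR^{2Ne_s}.
\end{equation}
The polynomial in (a) has degree less than $N+k$. So the number of possibilities for the residues in (a) is at most
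\begin{equation}\label{4.4}
\prod_{s=0}^rR^{2(N+k)e_s}\leq\exp(2k^2L(r+1))\prod_{s=0}^rR^{2Ne_s}\leq\exp(O(rNL))\prod_{s=0}^rR^{2Ne_s}.
\end{equation}

Next we express (b) by linear equations. Set $N^{\prime}=N+8w\leq 9uN$ and let $f\in\mathbb{Z}[X]$ be one of the two coordinates of some $F_i$. Then $\deg f\leq N^{\prime}$ and $\|f\|\leq M\exp(O(N^{\prime}L))$. Since $D$ is primitive and separable, we have $f\in D^w\mathbb{Z}[X]$ if and only if $D$ divides $f^{(h)}/h!$ in $\mathbb{Q}[X]$ for each $h\in [0,w-1]$.

Regard $z^{N^{\prime}}f^{(h)}/h!$ as a polynomial in $zX$ with integer coefficients. By \eqref{3.1}, $D$ is monic as a polynomial in $zX$. The remainder modulo $D$ thus has two integer coefficients, of absolute value at most $(2z)^{N^{\prime}}(5x^2)^{N^{\prime}}\|f\|\leq M\exp(O(uNL))$. Consequently, (b) is equivalent to the vanishing of $8w^2$ integral linear forms in the coefficients of the $g_s$. On our tuples, the vector of these forms takes at most
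\begin{equation}\label{4.5}
\big(M\exp(O(uNL))\big)^{8w^2}\leq M^{8r}\exp(O(rNL))
\end{equation}
values.

As $N\geq 8$, there is some $M\leq\exp(O(L))$ for which \eqref{4.3} exceeds the product of \eqref{4.4} and \eqref{4.5}. Then two distinct tuples give the same residues and the same values, and their difference has the properties stated in the claim.

\medskip
Choose $C_0\geq 1$ with $5x^2y(r+1)NMB^N\leq\exp(C_0L)$. Since $B^N\leq\exp(L)$, the constant $C_0$ can be taken to be absolute. Let $\mu$ and $\alpha$ be as in the statement. Write $K=K_{\mu}$ and $d=d_{\mu}$, and set
\[
\xi=\alpha/\overline{\alpha},\qquad\xi_s=\xi^s\eta_1(\mu)^{n_s}\eta_2(\mu)^{n_s^{\prime}},\qquad\gamma=xy\sum_{s=0}^rR^{-e_s}g_s(\mu)\xi_s.
\]
We have $|\xi_s|=1$, and hence $|\gamma|\leq\exp(C_0L)<d^w$. We show that $\gamma\in d^w\mathcal{O}_K$.

\smallskip
First we check that $\gamma$ is integral. By (a), the difference of $g_s(\overline{\nu}+x)^k$ and its conjugate $\overline{g_s}(\nu+x)^k$ is divisible by $R^{2e_s}$ in $\mathcal{R}$. Since $2e_s\leq ck$, Lemma~\ref{lemma 3.3}(2) gives $g_s(\mu)\in\mathfrak{r}^{2e_s}$. Furthermore, $(\xi)=\langle mt\rangle$, and thus $(\xi_s)=\langle i_s,j_s,-e_s\rangle$ by \eqref{4.2} and Lemma~\ref{lemma 3.3}(3). As $|i_s|<a$ and $|j_s|<b$, it follows that $xyR^{-e_s}\xi_s\in\mathfrak{r}^{-2e_s}$. So $\gamma\in\mathcal{O}_K$.

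\smallskip
Now let $\mathcal{O}$ be obtained from $\mathcal{O}_K$ by inverting all integers that are coprime to $d$. By Lemma~\ref{lemma 3.3}(1), $PQR\mu$ is a unit of $\mathcal{O}$. Hence so are $\alpha$, $\nu(\mu)$, $\nu(\mu)+x$ and their conjugates. Each $\beta\in\mathcal{O}_K$ satisfies $\beta-\overline{\beta}\in\sqrt{\mathsf{d}_K}\mathbb{Z}$. Therefore, $\xi$, $\eta_1(\mu)$ and $\eta_2(\mu)$ are units of $\mathcal{O}$ that are congruent to $1$ modulo $\sqrt{\mathsf{d}_K}$. For any such unit $\zeta$ and any $n\in\mathbb{Z}$, we have $\zeta^n\equiv\sum_{h=0}^{2w-1}\binom{n}{h}(\zeta-1)^h\bmod d^w\mathcal{O}$. This implies that
\[
(x^2yz\mu)^{2w}\frac{z^k}{xy}\gamma\equiv\sum_{i=0}^{2w-1}F_i(\mu)(\xi-1)^i\mod d^w\mathcal{O}.
\]
The right side lies in $d^w\mathcal{O}$ by (b), since $d\mid D(\mu)$. Thus $\gamma\in d^w\mathcal{O}\cap\mathcal{O}_K=d^w\mathcal{O}_K$. Nonzero elements of $\mathcal{O}_K$ have absolute value at least $1$, and we conclude that $\gamma=0$.

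\medskip
It remains to eliminate $\nu$. By \eqref{3.2}, $xy\eta_1^{\pm 1}$ and $xzX\eta_2^{\pm 1}$ lie in $\mathcal{R}$. Hence
\[
G=z^k(x^2yzX)^{\lceil L^5\rceil}\sum_{s=0}^rR^{-e_s}g_s\eta_1^{n_s}\eta_2^{n_s^{\prime}}Y^s
\]
is a nonzero element of $\mathcal{R}[Y]$. Its norm $H=G\overline{G}$ is a nonzero element of $\mathbb{Z}[X,Y]$ with $\deg_YH\leq 2r$, and $\gamma=0$ gives $H(\mu,\xi)=0$. Write $H(X,Y)H(X,Y^{-1})=H_1(X,Y+Y^{-1})$ with $H_1\in\mathbb{Z}[X,Y]$, and set
\begin{equation}\label{4.6}
\mathcal{N}=(P^{t_1}Q^{t_2}R^{t_3})^m\qquad\textnormal{and}\qquad\Psi=\mathcal{N}^{2r}H_1(X,Y/\mathcal{N}).
\end{equation}
Then $\Psi\in\mathbb{Z}[X,Y]$ is nonzero, has size $L^{O(1)}$ and does not depend on $\mu$. Since $\alpha\overline{\alpha}=\mathcal{N}$, we have $\xi+\xi^{-1}=(\alpha^2+\overline{\alpha}^2)/\mathcal{N}$, and so $\Psi(\mu,\alpha^2+\overline{\alpha}^2)=0$.
\end{proof}

\begin{proposition}\label{proposition 4.2}
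Let $(m,w)\in\Omega$ and let $\mathcal{E}(m,w)$ be the set of all admissible $\mu$ such that $d_{\mu}^w>\exp(C_0L)$ and $\mathfrak{a}_{\mu}^m$ is principal. Then $\mathcal{E}(m,w)$ has density at most $L^{-6}$.
\end{proposition}

\begin{proof}
Let $\Psi$ and $\mathcal{N}$ be as in \eqref{4.6}. For each $\mu\in\mathcal{E}(m,w)$, choose a generator $\alpha=\alpha_{\mu}$ of $\mathfrak{a}_{\mu}^m$ and set $\tau_{\mu}=\alpha^2+\overline{\alpha}^2\in\mathbb{Z}$. The polynomial $\Psi$ has at most $L^{A_0}$ nonconstant irreducible factors in $\mathbb{Z}[X,Y]$, each of size at most $3L^{A_0}$. Let $F$ be one of them and set $\mathcal{E}=\{\mu\in\mathcal{E}(m,w):F(\mu,\tau_{\mu})=0\}$. By Proposition~\ref{proposition 4.1}, it suffices to prove that $\mathcal{E}$ has density at most $L^{-A_0-6}$.

\medskip
CASE 1: $\deg_YF\not=1$. Then $|\mathcal{E}|\leq B^{3/5}$. This is clear if $\deg_YF=0$, and otherwise it follows from Lemma~\ref{lemma 2.2}. We conclude by Lemma~\ref{lemma 2.1}(1).

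\medskip
In the other cases, we have $F=F_1Y-F_0$, where $F_0,F_1\in\mathbb{Z}[X]$ are coprime in $\mathbb{Q}[X]$ and $F_1\not=0$. Set $V=(F_0^2-4\mathcal{N}^2F_1^2)D$.

\medskip
CASE 2: $F_1$ has a nonzero complex root. The resultant $Z$ of $F_0$ and $F_1$ is a nonzero integer in $F_0\mathbb{Z}[X]+F_1\mathbb{Z}[X]$ with $\log|Z|\leq L^{O(1)}$. If $\mu\in\mathcal{E}$, then $F_1(\mu)\mid F_0(\mu)$, and hence $F_1(\mu)\mid Z$. We conclude by Lemma~\ref{lemma 2.3}.

\medskip
CASE 3: $V$ is not a square in $\mathbb{Q}[X]$. If $\mu\in\mathcal{E}$, then $V(\mu)$ is the square of the rational integer $F_1(\mu)(\alpha^2-\overline{\alpha}^2)\sqrt{D(\mu)}$. Since $Y^2-V$ is irreducible, we conclude by Lemmas~\ref{lemma 2.2} and~\ref{lemma 2.1}(1).

\medskip
CASE 4: $F_1$ is a monomial and $V=V_0^2$ for some $V_0\in\mathbb{Q}[X]$. We prove that $\mathcal{E}=\emptyset$. The element
\[
\phi=\frac{1}{2\mathcal{N}F_1}\left(F_0+\frac{V_0}{\nu-\overline{\nu}}\right)\in\mathbb{Q}(\nu)
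\]
satisfies $\phi\overline{\phi}=1$ and $\phi+\phi^{-1}=F_0/(\mathcal{N}F_1)\in\mathbb{Q}[X,X^{-1}]$. So every zero or pole of the rational function $\phi$ is a zero or a pole of $X=(\nu+x)(\nu+y)/(z\nu)$. It follows that $\phi$ is a rational multiple of a product of integral powers of $\nu$, $\nu+x$ and $\nu+y$. In particular, $\phi$ is a unit of $\mathcal{R}^{\prime}$.

By \eqref{3.2}, we have $(\nu+y)/(\overline{\nu}+y)=\eta_1/\eta_2$. Therefore, $\phi^2=\phi/\overline{\phi}$ lies in the group generated by $\eta_1$ and $\eta_2$. Suppose that $\mu\in\mathcal{E}$ and set $\xi=\alpha/\overline{\alpha}$. Then $\xi+\xi^{-1}=\phi(\mu)+\phi(\mu)^{-1}$, and thus $\xi=\phi(\mu)^{\pm 1}$. Since $(\xi^2)=\langle 2mt\rangle$, Lemma~\ref{lemma 3.3} shows that $2mt$ is an integral combination of $(a,b,0)$ and $(a,0,c)$. This contradicts $\psi(2mt)=2m\not=0$.
\end{proof}

\section{The lower bound, a consequence and remarks}\label{5}

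We are now ready to prove our main result. The argument also gives a lower bound for the number of fields in question.

\begin{theorem}\label{theorem 5.1}
For each $\varepsilon>0$, there are infinitely many imaginary quadratic number fields $K$ with
\[
\mathsf{e}(K)>(\log|\mathsf{d}_K|)^{7/2-\varepsilon}.
\]
More precisely, there is some $\sigma>0$ such that for all sufficiently large $H$, at least $\exp((\log H)^{\sigma})$ of these fields satisfy $|\mathsf{d}_K|\leq H$.
\end{theorem}

\begin{proof}
Let $0<\sigma<\min\{1/100,\varepsilon/27\}$ and set $L=(\log H)/5$. Let $\mathcal{G}$ be the set of admissible $\mu\in\mathcal{M}$ that lie in none of the sets $\mathcal{E}(m,w)$ with $(m,w)\in\Omega$. Since $|\Omega|\leq L^5$, Lemma~\ref{lemma 3.2} and Proposition~\ref{proposition 4.2} give $|\mathcal{G}|\geq |\mathcal{M}|/2$.

\smallskip
Let $\mu\in\mathcal{G}$ and $K=K_{\mu}$. We have $\mu\leq B\leq d_{\mu}^{10}$, and thus, by \eqref{3.3},
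\[
B^{1/10}\leq d_{\mu}\leq |\mathsf{d}_K|\leq\min\{d_{\mu}^{11},H\}.
\]
Set $w=\lfloor C_0L/\log d_{\mu}\rfloor+1$. Then $d_{\mu}^w>\exp(C_0L)$ and $w\ll L/\log|\mathsf{d}_K|\ll N$. In particular, $w\leq uN$.

Let $m$ be the order of the class of $\mathfrak{a}_{\mu}$. If $(m,w)\in\Omega$, then $\mu\in\mathcal{E}(m,w)$, contrary to the choice of $\mu$. So the second inequality in \eqref{4.1} fails. Since $N\gg L/(u\log L)$, Lemma~\ref{lemma 3.1}(b) yields
\[
\mathsf{e}(K)\geq m>\frac{abc\sqrt{N}}{uw^2}\gg\frac{L^{3/2}}{u^{26}}(\log|\mathsf{d}_K|)^2\gg (\log|\mathsf{d}_K|)^{7/2-26\sigma}.
\]
In the last step we used that $u\leq L^{\sigma}$ and $\log|\mathsf{d}_K|\leq 5L$. As $|\mathsf{d}_K|\geq B^{1/10}$ tends to infinity with $H$, the asserted inequality holds for all $\mu\in\mathcal{G}$ if $H$ is large.

\smallskip
Finally, fix $K$. If $K_{\mu}=K$, then $\mathsf{d}_KD(\mu)$ is a square. By Lemma~\ref{lemma 2.2}, applied to $Y^2-\mathsf{d}_KD$, this happens for at most $B^{3/5}$ values of $\mu$. In view of \eqref{1.1}, we obtain at least $|\mathcal{M}|/(2B^{3/5})\geq u^{2u}\geq\exp((\log H)^{\sigma})$ distinct fields.
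\end{proof}

The theorem has a direct consequence for the failure of unique factorization.

\begin{corollary}\label{corollary 5.2}
Let $\varepsilon>0$. For infinitely many imaginary quadratic number fields $K$, there are some $\ell\in\mathbb{P}$ and an integer $m>(\log|\mathsf{d}_K|)^{7/2-\varepsilon}$ such that the factorizations of $\ell^m$ into irreducible elements of $\mathcal{O}_K$ have precisely the lengths $2$ and $m$.
\end{corollary}

\begin{proof}
We can assume that $\varepsilon<1$. Let $K$ be as in Theorem~\ref{theorem 5.1}, with $m=\mathsf{e}(K)\geq 3$. Every ideal class contains a prime ideal, so there is a prime ideal $\mathfrak{l}$ whose class has order $m$. Since $m\geq 3$, we have $\mathfrak{l}\not=\overline{\mathfrak{l}}$ and $\mathfrak{l}\overline{\mathfrak{l}}=(\ell)$ for some $\ell\in\mathbb{P}$. An ideal $\mathfrak{l}^i\overline{\mathfrak{l}}^j$ is principal if and only if $i\equiv j\bmod m$. Hence the irreducible divisors of $\ell^m$ are the generators of $\mathfrak{l}\overline{\mathfrak{l}}$, $\mathfrak{l}^m$ and $\overline{\mathfrak{l}}^m$. The only factorizations come from $(\ell^m)=(\mathfrak{l}\overline{\mathfrak{l}})^m=\mathfrak{l}^m\cdot\overline{\mathfrak{l}}^m$.
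\end{proof}

\begin{remark}\label{remark 5.3}
The number $7/2$ comes from the product $abc\sqrt{N}$ in \eqref{4.1}. The factor $abc$, which is almost $L^3$, reflects the two relations of Lemma~\ref{lemma 3.3}. The factor $\sqrt{N}$, which is almost $\sqrt{L}$, comes from the auxiliary polynomial. Indeed, \eqref{4.4} requires its degree $N$ to be of order at least $k^2$, while evaluation at $\mu$ costs a factor $B^N$, which we have to keep below $\exp(O(L))$. We do not see how to relax either restriction. It remains open whether $\log\mathsf{e}(K)/\log\log|\mathsf{d}_K|$ is unbounded.
\end{remark}

\end{document}
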